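\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\C{\mathbb{C}}
\def\m{\mathfrak{m}}
\def\Tr{\mathrm{Tr}}
\def\Proof{{\sl Proof.}\ }

\title[Finite Group Actions on Free Metabelian Algebras]{Linearizability of Finite Group Actions on Free Metabelian Lie and Associative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the free metabelian Lie algebra of rank $n$ over $\C$. We show that $S_3$ acts non-linearizably on $M_n$ if and only if $n\geq 3$. We also show that a finite group acts non-linearizably on some $M_n$ if and only if it is nonabelian. In particular, all automorphisms of $M_n$ of finite order are linearizable. Our non-linearizable actions remain non-linearizable on the free metabelian associative algebras of the same rank.
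\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An action of a group on a free algebra is called {\em linearizable} if some system of free generators spans an invariant subspace. By Jung's theorem \cite{Jung}, the automorphisms of $\C[x,y]$ are tame. In 1979, T. Kambayashi \cite{Kam} derived from the structure of $\mathrm{Aut}(\C[x,y])$ that actions of reductive groups, and in particular of finite groups, on $\C[x,y]$ are linearizable.

In 1989, G.W. Schwarz \cite{Schwarz} showed that this fails in more variables. His examples come from nontrivial equivariant vector bundles over representations. F. Knop \cite{Knop} found such bundles for all connected semisimple groups. For certain finite groups they were found by M. Masuda and T. Petrie \cite{MP95} and by K. Mederer \cite{Med}. In 2002, G. Freudenburg and L. Moser-Jauslin \cite{FM02} gave an explicit non-linearizable action of $S_3$ in four variables.

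For abelian groups this method gives nothing: M. Masuda, L. Moser-Jauslin, and T. Petrie \cite{MMP96} proved in 1996 that their equivariant vector bundles over representations are trivial. However, a recent preprint \cite{OAI} presents a variety $X\not\cong\mathbb{A}^4$ with $X\times\mathbb{A}^1\cong\mathbb{A}^5$. Multiplication of the last coordinate by a nontrivial root of unity is then a non-linearizable automorphism of finite order. We do not use this result.

Let $M_n$ and $MA_n$ be the free metabelian Lie algebra and the free metabelian associative algebra of rank $n$ over $\C$. In 2026, A. Naurazbekova and U. Umirbaev \cite{NU} adapted the example of \cite{FM02} to obtain non-linearizable actions of $S_3$ on $M_4$ and $MA_4$. This is the closest earlier work, and we know of no other examples for finite groups acting on these algebras. Their paper also surveys the positive results for other free algebras, including M.A. Shevelin's theorem that finite groups act linearizably on the free Lie algebra of rank $3$.

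In this paper, we find all ranks and all finite groups for which non-linearizable actions on free metabelian Lie algebras exist.
\begin{itemize}
\item The group $S_3$ acts non-linearizably on $M_3$ and $MA_3$ (Theorem \ref{t1}). It does so in every rank $n\geq 3$, while no finite group does so in rank $n\leq 2$ (Corollary \ref{cranks}).
\item All actions of finite abelian groups on $M_n$ are linearizable (Theorem \ref{t2}).
\item Every finite nonabelian group acts faithfully and non-linearizably on $M_n$ and $MA_n$ for all large $n$ (Theorem \ref{t3}).
\end{itemize}
Thus the action of $S_3$ on $M_3$ has both the least possible rank and the least possible group. The proof of Theorem \ref{t3} also gives the converse of the theorem of \cite{MMP96} for finite groups (Corollary \ref{cserre}). For nonsolvable groups, Theorem \ref{t3} and Corollary \ref{cserre} use a result of \cite{LMT} that depends on the classification of finite simple groups. We do not settle the case of abelian groups acting on $MA_n$, $n\geq 3$.

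Section 2 translates group actions into the language of modules and treats the ranks $n\leq 2$. The action of $S_3$ in rank $3$ is defined in Section 3, and its non-linearizability is established in Section 4. Sections 5 and 6 are devoted to abelian and nonabelian groups, respectively.

\section{Free Metabelian Lie and Associative Algebras}

Throughout, $G$ is a finite group. Let $F$ be a complex vector space of dimension $n$, let $R=S(F)$ be its symmetric algebra, and let $\m=FR$. Let $P$ be a free $R$-module of rank $n$ and let $\partial:P\to R$ be $R$-linear. We call a basis $e_1,\ldots,e_n$ of $P$ {\em standard} if $\partial e_1,\ldots,\partial e_n$ is a basis of $F$. The space
$$
L(P)=\partial^{-1}(F)\quad\text{with the product}\quad [p,q]=\partial(p)q-\partial(q)p
$$
is a metabelian Lie algebra. The Magnus embedding \cite{Art,Shm} says that $L(P)$ is a free metabelian Lie algebra on any standard basis, and that its derived algebra is then $\ker\partial$. The coordinates of an element of $L(P)$ in a standard basis are its Fox derivatives.

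If $G$ acts on a commutative algebra $A$, an {\em equivariant $A$-module} is an $A$-module with an action of $G$ such that $g(rp)=g(r)g(p)$. A {\em $G$-pair on $F$} consists of a $G$-module $F$, an equivariant $R$-module $P$, and an equivariant $R$-linear map $\partial:P\to R$, such that $P$ has a standard basis. This basis need not be compatible with the action. A $G$-pair defines an action of $G$ on $L(P)\cong M_n$.

\begin{lm}\label{lpair}
Every action of $G$ on $M_n$ is defined by a $G$-pair.
\end{lm}
\Proof Write $M_n=L(P)$, with a standard basis $e_1,\ldots,e_n$. The group acts on $F=M_n/[M_n,M_n]$ and hence on $R$. For $g\in G$ put $\tilde g(\sum r_ie_i)=\sum g(r_i)g(e_i)$. Then $\partial\tilde g=g\partial$, so $\tilde g$ restricts to an endomorphism of the Lie algebra $L(P)$. It agrees with $g$ on the generators, hence on $L(P)$. It follows that $g\mapsto\tilde g$ is an action on $P$. $\Box$

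\medskip

We take $MA_n$ to be the free algebra with unit in the variety defined by $[x,y][z,t]=0$. It is the quotient of the universal enveloping algebra of $M_n$ by the square of its commutator ideal. So an action on $M_n$ induces an action on $MA_n$, and if the first is linearizable, so is the second. We call a $G$-pair {\em exotic} if the action on $MA_n$ is not linearizable. An exotic pair gives non-linearizable actions on both algebras.

\begin{lm}\label{ltheta}
If a $G$-pair is not exotic, then there are an equivariant isomorphism of $R$-modules $\theta:R\otimes F\to P$ and an equivariant automorphism $\phi$ of the algebra $R$ such that
$$
\partial\theta(1\otimes x)=\phi(x)\equiv x\pmod{\m^2}\quad\text{for all } x\in F.
$$
\end{lm}
\Proof Let $\mathfrak a$ be the ideal of $MA_n$ generated by a standard basis $e_1,\ldots,e_n$, and let $J$ be the commutator ideal. Both are $G$-invariant. The augmentation ideal of a free associative algebra is a free left module on the generators. Hence $\mathfrak a/J\mathfrak a$ is a free module over $MA_n/J=R$ with basis $e_1,\ldots,e_n$, and we identify it with $P$. Then $\partial$ is the natural map $\mathfrak a/J\mathfrak a\to\mathfrak a/J=\m$. The class of $pq-qp$ is $\partial(p)q-\partial(q)p$, so the natural map $M_n\to\mathfrak a/J\mathfrak a$ is the inclusion $L(P)\subset P$. Consequently, the identification is equivariant.

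Let $u_1,\ldots,u_n$ be free generators of $MA_n$ with invariant span. Subtracting their constant terms, we may assume that $u_i\in\mathfrak a$. The automorphism $e_i\mapsto u_i$ preserves $\mathfrak a$ and $J$. Hence the classes of the $u_i$ form a basis of $P$, and the elements $\partial u_i$ freely generate the algebra $R$. The span of these classes is mapped by $\partial$ isomorphically and equivariantly onto $\m/\m^2=F$. The inverse map extends to the required $\theta$. $\Box$

\medskip

The next lemma follows from the known structure of automorphisms in rank two (see \cite{Shm,UU95}). We include the argument for completeness.

\begin{lm}\label{ltwo}
If $n\leq 2$, then all actions of $G$ on $M_n$ and on $MA_n$ are linearizable.
\end{lm}
\Proof The case $n=1$ is clear. Let $x,y$ be free generators of $M_2$ or $MA_2$, and let $J$ be the ideal generated by $c=[x,y]$. Let $\mathrm{IA}$ be the group of automorphisms that are identical modulo $J$. In the associative case the induced action on $\C[x,y]$ is linearized by a tame automorphism \cite{Jung,Kam}, which lifts to $MA_2$. So in both cases we may assume that $G$ maps to $\mathrm{IA}\rtimes \mathrm{GL}_2(\C)$.

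The ideal $J$ is a free module with basis $c$ over a polynomial algebra $D$. The variables of $D$ are $\mathrm{ad}_x,\mathrm{ad}_y$ and, in the associative case, the left multiplications by $x,y$ \cite{UU95}. An endomorphism $(x+pc,y+qc)$ with $p,q\in D$ acts on $J$ as multiplication by $1+q\,\mathrm{ad}_x-p\,\mathrm{ad}_y$. It is therefore invertible if and only if $q\,\mathrm{ad}_x=p\,\mathrm{ad}_y$, and then it is identical on $J$. Thus $\mathrm{IA}$ is the additive group of the vector space of such pairs $(p,q)$. Hence $H^1(G,\mathrm{IA})=0$, and the action is conjugate to its linear part. $\Box$

\section{An Action of $S_3$ in Rank Three}

Let $F$ have basis $a,b,z$, so that $R=\C[a,b,z]$. The group $S_3=\langle\sigma,\tau\rangle$ acts on $F$ by
$$
\sigma=(wa,w^{-1}b,z),\qquad \tau=(b,a,z),\qquad w=e^{2\pi i/3}.
$$
Let $P=R\otimes F$ with the diagonal action, and write $e_x=1\otimes x$. Define an equivariant map $\partial:P\to R$ by
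\begin{equation}\label{fdef}
\partial e_a=a-b^2,\qquad \partial e_b=b-a^2,\qquad \partial e_z=z+(1-z)ab.
\end{equation}

\begin{lm}\label{lbasis}
The module $P$ with the map (\ref{fdef}) is an $S_3$-pair.
\end{lm}
\Proof Put $y=1-z$ and $e=e_b+ae_a$. Then $\partial e=b-ab^2$ and
$$
\begin{bmatrix}\partial e\\ \partial e_z\end{bmatrix}
=\begin{bmatrix}1-aby&-ab^2\\ ay^2&1+aby\end{bmatrix}
\begin{bmatrix}b\\ z\end{bmatrix}.
$$
This matrix has determinant $1$. Therefore
\begin{equation}\label{fgen}
x_2=(1+aby)e+ab^2e_z,\quad x_3=-ay^2e+(1-aby)e_z,\quad x_1=e_a+bx_2
\end{equation}
form a basis of $P$ with $\partial x_1=a$, $\partial x_2=b$, $\partial x_3=z$. $\Box$

\medskip

We obtain actions of $S_3$ on $M_3$ and $MA_3$. In the free generators (\ref{fgen}) we have $\sigma=(wx_1,w^{-1}x_2,x_3)$. The Jacobian matrix of $\tau$ is $\tau(C)\,\Pi\, C^{-1}$, where the rows of $C$ are the coordinates of $x_1,x_2,x_3$ in the basis $e_a,e_b,e_z$, and $\Pi$ is the matrix of the transposition $(12)$.

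\section{Non-linearizability in Rank Three}

We use a Mennicke symbol on the line $a=b$, whose image in the quotient of the $(a,b)$-plane by $S_3$ is a cuspidal cubic. The connection between $SK_1$ of the cusp and differentials goes back to M. Krusemeyer \cite{Kru}. Our approach was suggested by the appearance of the K\"ahler differentials of $\C$ in Mederer's study \cite{Med} of $S_3$-vector bundles. Here we differentiate with respect to the third generator instead.

Let $\mathfrak q$ be an ideal of a commutative ring $D$. Recall that $SK_1(D,\mathfrak q)=SL(D,\mathfrak q)/E(D,\mathfrak q)$, where $SL(D,\mathfrak q)$ is the stable group of matrices of determinant $1$ congruent to $1$ modulo $\mathfrak q$, and $E(D,\mathfrak q)$ is the normal subgroup of the elementary group generated by the elementary matrices congruent to $1$ modulo $\mathfrak q$. Consider the pairs $(\alpha,\beta)\equiv(1,0)\pmod{\mathfrak q}$ with $\alpha D+\beta D=D$. A function $\rho$ from these pairs to an abelian group is a {\em Mennicke symbol} if
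\begin{gather*}
\rho(\alpha,\beta+s\alpha)=\rho(\alpha,\beta)=\rho(\alpha+r\beta,\beta)\quad (s\in\mathfrak q,\ r\in D),\\
\rho(\alpha,\beta_1\beta_2)=\rho(\alpha,\beta_1)+\rho(\alpha,\beta_2).
\end{gather*}
We need two classical facts.
\begin{itemize}
\item[(K1)] If $D$ is a Dedekind domain, then every Mennicke symbol $\rho$ induces a homomorphism on $SK_1(D,\mathfrak q)$ that sends the class of a $2\times2$ matrix with first row $(\alpha,\beta)$ to $\rho(\alpha,\beta)$ \cite[Theorem 4.1]{BMS}.
\item[(K2)] If $k$ is a field, then $SK_1(k[p,q],(p,q))=0$. Indeed, this group embeds in $SK_1(k[p,q])$ because $k[p,q]\to k$ splits, and $SK_1(k[p,q])=0$ by the Bass--Heller--Swan theorem \cite[Chapter XII]{Bass}.
\end{itemize}

Let $k$ be an algebraic closure of $\C(z)$. Extend $d/dz$ to a derivation $u\mapsto u'$ of $k$, and put $\ell(u)=u'/u$ for $u\in k^*$. Let $\alpha,\beta\in k[t]$ be coprime, with $\alpha\equiv1\pmod{t^2}$. Write $\alpha=\prod_i(1-\lambda_it)$ with $\lambda_i\in k^*$ and set
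$$
\rho(\alpha,\beta)=\sum_i\lambda_i\,\ell\big(\beta(\lambda_i^{-1})\big)\in k.
$$

\begin{lm}\label{lrho}
{\rm (a)} The value $\rho(\alpha,\beta)$ depends only on $\alpha$ and on the class of $\beta$ modulo $\alpha$. Moreover, $\rho(\alpha,\beta_1\beta_2)=\rho(\alpha,\beta_1)+\rho(\alpha,\beta_2)$, and $\rho(\alpha,ct^m)=0$ for $c\in k^*$.

{\rm (b)} If $\beta=ct^m\prod_j(1-\mu_jt)$ with $c,\mu_j\in k^*$, then
$$
\rho(\alpha,\beta)=\sum_j\mu_j\,\ell\big(\alpha(\mu_j^{-1})\big).
$$
In particular, $\rho(\alpha,\beta)=\rho(\beta,\alpha)$ if $\beta\equiv1\pmod{t^2}$.

{\rm (c)} The function $\rho$ restricts to a Mennicke symbol for the ideal $(t^2)$ of $k[t]$.
\end{lm}
\Proof The first two claims of (a) are clear. Since $\alpha\equiv 1\pmod{t^2}$, we have $\sum\lambda_i=0$. Hence $\rho(\alpha,c)=\ell(c)\sum\lambda_i=0$ and $\rho(\alpha,t)=-\sum\lambda_i'=0$.

By (a), $\rho(\alpha,\beta)=\sum_{i,j}\lambda_i\,\ell(1-\mu_j/\lambda_i)$. The expression
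$$
\lambda\,\ell(1-\mu/\lambda)=\frac{\mu\lambda'-\lambda\mu'}{\lambda-\mu}
$$
is symmetric in $\lambda$ and $\mu$, which gives (b).

By (b), $\rho(\alpha+r\beta,\beta)=\rho(\alpha,\beta)$ for $0\neq\beta\in(t^2)$, and this is trivial for $\beta=0$. Together with (a), this proves (c). $\Box$

\medskip

Let $P$ be the module of Section 3. Put $P_k=k\otimes_{\C[z]}P$ and $\overline P=P_k/(a-b)P_k$. The latter is a free module over $k[t]$, where $t$ is the common image of $a$ and $b$. A bar denotes the image in $\overline P$.

The algebra of invariants of $k[a,b]$ is $D=k[p,q]$, where $p=ab$ and $q=(a^3+b^3)/2$. The elements $1,a,b,a^2,b^2,a^3-b^3$ form a basis of $k[a,b]$ over $D$. The invariants of $P_k$ are the elements $re_a+\tau(r)e_b+se_z$ with $\sigma(r)=w^{-1}r$ and $s\in D$. So they form a free $D$-module $P_k^{S_3}$ with basis
$$
u_1=\tfrac12(be_a+ae_b),\qquad u_2=e_z,\qquad u_3=\tfrac12(a^2e_a+b^2e_b).
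$$

\begin{lm}\label{lsymbol}
Let $\theta$ be an equivariant automorphism of the $k[a,b]$-module $P_k$. Then
$$
\overline{\theta(u_1)}=c(\alpha\bar u_1+\beta\bar u_2),
$$
where $c\in k^*$, the polynomials $\alpha,\beta\in k[t]$ are coprime, $(\alpha,\beta)\equiv(1,0)\pmod{t^2}$, and $\rho(\alpha,\beta)=0$.
\end{lm}
\Proof We write the images of basis vectors in the rows of a matrix. The map $\theta$ restricts to an automorphism of $P_k^{S_3}$. Let $T$ be the automorphism whose matrix in the basis $u_1,u_2,u_3$ is obtained from that of $\theta$ by setting $p=q=0$. The matrix of $\Theta=\theta\circ T^{-1}$ lies in $SL(D,(p,q))$, hence in $E(D,(p,q))$ by (K2).

Extend scalars along $p\mapsto t^2$, $q\mapsto t^3$. Then $\theta,T,\Theta$ become automorphisms of $\widetilde P=k[t]\otimes_DP_k^{S_3}$, and the matrix of $\Theta$ lies in $E(k[t],(t^2))$. The natural map $\widetilde P\to\overline P$ commutes with $\theta^{\pm1}$. Its kernel is generated by $u=u_3-tu_1$, since $\bar u_3=t\bar u_1$ and $\bar u_1,\bar u_2$ are linearly independent. Thus $\theta(u)=cu$ for some $c\in k^*$.

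Since $T\equiv\theta\pmod{t^2}$, the element
$$
T(u)-cu=(T(u_3)-cu_3)-t(T(u_1)-cu_1)
$$
is divisible by $t^2$. The matrix of $T$ is constant, so $T(u_3)=cu_3$ and $T(u_1)=cu_1$. Consequently, $\Theta(u)=u$ and $\theta(u_1)=c\,\Theta(u_1)$.

Passing to the basis $u_1,u_2,u$ conjugates the matrix of $\Theta$ by an elementary matrix. The new matrix still lies in $E(k[t],(t^2))$ and has the form
$$
\begin{bmatrix}\alpha&\beta&*\\ *&*&*\\ 0&0&1\end{bmatrix}.
$$
The two upper entries of its last column are divisible by $t^2$, so they can be removed by elementary matrices from $E(k[t],(t^2))$. Hence the upper left $2\times2$ block is trivial in $SK_1(k[t],(t^2))$. By (K1) and Lemma \ref{lrho}(c), $\rho(\alpha,\beta)=0$. $\Box$

\begin{theor}\label{t1}
The actions of $S_3$ on $M_3$ and on $MA_3$ defined by (\ref{fdef}) are not linearizable.
\end{theor}
\Proof Suppose that the pair is not exotic, and take $\theta$ and $\phi$ from Lemma \ref{ltheta}. Here $\theta$ is an equivariant automorphism of $P=R\otimes F$.

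Since $\phi(b)=\tau(\phi(a))$, the elements $\phi(a)$ and $\phi(b)$ have the same image $h$ in $R/(a-b)=\C[t,z]$. This algebra is generated by $h$ and the image of $\phi(z)$. So $h$ is a coordinate, and in particular it is irreducible. From $\sigma(\phi(a))=w\phi(a)$ we get $\phi(a)\in(a,b)$, so $t$ divides $h$. The linear part of $h$ is $t$, and therefore $h=t$.

It follows that $\partial\theta(u_1)=\frac12(b\phi(a)+a\phi(b))$ has image $t^2$ in $k[t]$. By (\ref{fdef}), the images of $\partial u_1$ and $\partial u_2$ are $t^2(1-t)$ and $zg$, where
$$
g=1+(z^{-1}-1)t^2 .
$$
With $c,\alpha,\beta$ as in Lemma \ref{lsymbol}, we obtain
$$
c\,\alpha\, t^2(1-t)+cz\,\beta g=t^2 .
$$
In particular, $\alpha$ and $g$ are coprime. Reading this equality modulo $\alpha$ and modulo $g$ and using Lemma \ref{lrho}(a), we get
$$
\rho(\alpha,\beta)+\rho(\alpha,g)=0,\qquad \rho(g,\alpha)+\rho(g,1-t)=0.
$$
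Now Lemma \ref{lrho}(b) gives
$$
\rho(\alpha,\beta)=\rho(g,1-t)=\ell(g(1))=\ell(z^{-1})=-z^{-1}.
$$
But $\rho(\alpha,\beta)=0$ by Lemma \ref{lsymbol}, a contradiction. $\Box$

\section{Linearizability in the Case of Abelian Groups}

In this section $G$ is abelian. An element has {\em weight} $\chi$ if $G$ acts on it through the character $\chi$. We use the following two theorems.
\begin{itemize}
\item[(A1)] Every finitely generated equivariant $S(F)$-module that is projective over $S(F)$ is isomorphic to $S(F)\otimes W$ for a $G$-module $W$ (Masuda, Moser-Jauslin, and Petrie \cite{MMP96}).
\item[(A2)] Let $\Gamma$ be a submonoid of a free abelian group. Suppose that $\Gamma$ is seminormal, that is, it contains every element $m$ of its group of fractions with $m^2,m^3\in\Gamma$. Then finitely generated projective $\C[\Gamma]$-modules are free (Gubeladze \cite{Gub}).
\end{itemize}

Fix a $G$-pair. By (A1), $P$ has a basis $p_1,\ldots,p_n$ of elements of some weights $\chi_1,\ldots,\chi_n$. This basis need not be standard, and Theorem \ref{t1} shows that triviality of the module $P$ does not in general imply linearizability. We have to transform the generators $\partial p_i$ of $\m$ into linear forms. For the trivial group this is the problem studied by V.A. Artamonov \cite{Art}.

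The linear parts $x_i$ of the elements $\partial p_i$ form a basis of $F$, and $x_i$ has weight $\chi_i$. Let $x$ be the column with entries $x_i$. Call a column $f\in R^n$ {\em admissible} if its entries $f_i$ have weights $\chi_i$, generate $\m$, and satisfy $f_i\equiv x_i\pmod{\m^2}$. Call $C\in \mathrm{GL}_n(R)$ {\em admissible} if $C\equiv1\pmod\m$ and each entry $C_{ij}$ has weight $\chi_i\chi_j^{-1}$. Admissible matrices form a group, which acts on admissible columns.

For $I\subseteq\{1,\ldots,n\}$ put $R_I=\C[x_i: i\in I]$ and $\pi_I=\prod_{i\in I}x_i$. Let $f|_I$ be the result of setting $x_j=0$ in $f$ for all $j\notin I$. In the next two lemmas $I$ is nonempty, $\pi=\pi_I$, and congruences are taken in $R$.

\begin{lm}\label{lgub}
Let $S=\C+(\pi R_I)^G$ and $N\geq1$. Let $g\in S^r$ be a unimodular column with $g\equiv c\pmod{\pi^N}$, where $c\in\C^r$. Then $g=Bc$ for some $B\in \mathrm{GL}_r(S)$ with $B\equiv1\pmod{\pi^N}$.
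\end{lm}
\Proof The units of $S$ are constants, so the case $r=1$ is clear. Let $r\geq 2$. After a constant change of basis we may assume that $c$ is the first unit vector. The algebra $S$ is spanned by the monoid consisting of $1$ and the invariant monomials of $R_I$ divisible by $\pi$. This monoid is seminormal. By (A2) the projective module $S^r/Sg$ is free, so $g=B_1c$ for some $B_1\in \mathrm{SL}_r(S)$.

The ring $S/(\pi^NR_I)^G$ is local, since its augmentation ideal is nilpotent. The image of $B_1$ over this ring has first column $c$. Over a local ring, matrices of determinant $1$ are products of elementary matrices. Hence this image is a product of elementary matrices that fix $c$. Lifting the factors, we find $B_2\in \mathrm{SL}_r(S)$ with $B_2c=c$ and $B_2\equiv B_1\pmod{\pi^N}$. Take $B=B_1B_2^{-1}$. $\Box$

\begin{lm}\label{lface}
Let $f$ be an admissible column with $f|_J=x|_J$ for all proper subsets $J$ of $I$. Then there is an admissible matrix $C\in \mathrm{GL}_n(R_I)$ such that
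$$
C(f|_I)=x|_I\quad\text{and}\quad Cx\equiv x\pmod{\pi}.
$$
\end{lm}
\Proof Put $h=f|_I$. Its entries generate the ideal $\m\cap R_I$ of $R_I$.

First let $I=\{i\}$. Apply the Euclidean algorithm to the entries of $h$, cancelling one leading term at a time. Each step respects the weights. We obtain a matrix $C_1\in\mathrm{GL}_n(\C[x_i])$ with entries of the required weights such that $C_1h$ has only one nonzero entry. This entry is a scalar multiple of $x_i$. Put $C=C_1(0)^{-1}C_1$. Then $C\equiv1\pmod{x_i}$, and $Ch$ is a linear column with the same linear part as $h$. So $Ch=x|_I$.

Now let $|I|\geq2$. The admissible matrices over $R_I$ with $Cx\equiv x\pmod\pi$ form a group $\mathcal G$, and we may change $h$ by its elements. By hypothesis, $\varepsilon=h-x|_I$ is divisible by $\pi$. For $j\in I$ and any $i\neq j$, let $T_{ij}$ be the operation
$$
h_i\mapsto h_i-(\varepsilon_i/x_j)h_j .
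$$
It is given by an elementary matrix from $\mathcal G$, and it replaces $\varepsilon_i$ by $-\varepsilon_i\varepsilon_j/x_j$. Fix distinct $j,l\in I$. After applying $T_{jl}$ and $T_{lj}$ we have $\pi x_j\mid\varepsilon_j$ and $\pi x_l\mid\varepsilon_l$. From then on, each of the operations $T_{ij}$, $T_{il}$ multiplies $\varepsilon_i$ by a multiple of $\pi$. So we can make $\varepsilon$ divisible by any prescribed power of $\pi$.

Let $I'\supseteq I$ be the set of all $i$ for which $R_I$ contains a monomial of weight $\chi_i$. Choose such monomials $m_i$, with $m_i=x_i$ for $i\in I$. For $i\notin I'$ we have $h_i=0$. Choose $N$ so that all $m_i$ divide $\pi^{N-1}$, and arrange that $\pi^{2N}$ divides $\varepsilon$. For $i\in I'$ the polynomial $g_i=h_i/m_i$ is invariant, and $g_i\equiv c_i\pmod{\pi^N}$, where $c_i=1$ for $i\in I$ and $c_i=0$ otherwise. In particular, $g_i\in S$.

The ideal of $R_I$ generated by the $g_i$ contains the $h_i$, hence $\pi$. It also contains $g_j\equiv1\pmod\pi$. Thus $\sum r_ig_i=1$ for some $r_i\in R_I$, and by averaging we may take the $r_i$ invariant. The equality
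$$
1=g_j+\sum_i(1-g_j)r_i\,g_i
$$
shows that $g=(g_i)_{i\in I'}$ is unimodular over $S$.

Take $B$ from Lemma \ref{lgub} and let $\Delta=\mathrm{diag}(m_i)_{i\in I'}$. By the choice of $N$, the matrices $\Delta B^{\pm1}\Delta^{-1}$ have polynomial entries of the required weights and are congruent to $1$ modulo $\pi$. The matrix $\Delta B^{-1}\Delta^{-1}$ sends $\Delta g$ to $\Delta c$. Extended by the identity outside $I'$, it belongs to $\mathcal G$ and sends $h$ to $x|_I$. $\Box$

\begin{theor}\label{t2}
Every action of a finite abelian group on $M_n$ is linearizable. In particular, every automorphism of $M_n$ of finite order is conjugate to a diagonal one.
\end{theor}
\Proof By Lemma \ref{lpair} the action comes from a $G$-pair. Start with the admissible column $f=(\partial p_i)$, and note that $f|_\emptyset=x|_\emptyset=0$. List the subsets of $\{1,\ldots,n\}$ in order of nondecreasing size. Suppose that $f|_J=x|_J$ for all $J$ preceding $I$, and take $C$ from Lemma \ref{lface}. Then $(Cf)|_I=x|_I$. If $J$ precedes $I$, then $\pi_I|_J=0$, and so $(Cf)|_J=(Cx)|_J=x|_J$. Replace $f$ by $Cf$ and continue.

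The last subset is $\{1,\ldots,n\}$. So we obtain an admissible matrix $C$ with $\sum_jC_{ij}\partial p_j=x_i$ for all $i$. The elements $\sum_jC_{ij}p_j$ form a standard basis of $P$, hence a system of free generators of $M_n$. They have weights $\chi_i$. $\Box$

\section{Non-linearizability in the Case of Nonabelian Groups}

We first pass from equivariant vector bundles to $G$-pairs. Let $V,W,Y$ be finite-dimensional $G$-modules and let $A=S(V)$. Let $Q$ be a finitely generated equivariant $A$-module that is projective over $A$. Let $\iota:Q\to A\otimes W$ be an equivariant $A$-linear map that is bijective modulo $VA$. Set
\begin{equation}\label{fpair}
F=V\oplus Y\oplus W,\qquad P=\big(R\otimes(V\oplus Y)\big)\oplus(R\otimes_AQ),\qquad \partial=\mu\circ(1\oplus\iota),
\end{equation}
where $\mu:R\otimes F\to R$ is the multiplication.

\begin{lm}\label{lbundle}
Formulas (\ref{fpair}) define a $G$-pair.
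\end{lm}
\Proof Let $\{v_i\}$ and $\{w_j\}$ be bases of $V$ and $W$. By the Quillen--Suslin theorem $Q$ is free over $A$. So it has a basis $\{q_j\}$ with $\iota(q_j)\equiv1\otimes w_j$ modulo $VA$. Then $\partial q_j=w_j+\sum_ir_{ij}v_i$ with $r_{ij}\in R$. The elements $q_j-\sum_ir_{ij}\otimes v_i$, together with a basis of $V\oplus Y$, form a standard basis. $\Box$

\medskip

Let $T$ be a finite-dimensional $G$-module. An equivariant endomorphism $\Psi$ of the $R$-module $R\otimes T$ is an invariant element of $R\otimes\mathrm{End}\,T$. Let $\Psi_i$ be its component of degree $i$. For an irreducible module $U$, write the $U$-isotypic component of $T$ as $U^m$. Let
$$
\Tr_U\Psi\in(F\otimes\mathrm{End}\,U)^G=\mathrm{Hom}_G(U,F\otimes U)
$$
be the sum of the $m$ corresponding diagonal blocks of $\Psi_1$.

\begin{lm}\label{ltrace}
If $\Psi$ is invertible and $\Psi_0=1$, then $\Tr_U\Psi=0$.
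\end{lm}
\Proof Let $g\in G$. Since $\Psi_1$ is invariant, the element $\mathrm{tr}_T(g\Psi_1)\in F$ is fixed by $g$. The quotient of $R$ by the ideal generated by $(g-1)F$ is a polynomial algebra, and over it $\Psi$ commutes with $1\otimes g$. The restriction of $\Psi$ to each eigenspace of $g$ is invertible, so its determinant is constant. The linear term of this determinant is the trace of $\Psi_1$ on the eigenspace. Hence $\mathrm{tr}_T(g\Psi_1)\in(g-1)F\cap F^g=0$.

Thus $\mathrm{tr}_T(r\Psi_1)=0$ for all $r\in\C[G]$. We can choose $r$ to act as any given operator on $U$ and as zero on the other irreducible modules. The claim follows. $\Box$

\medskip

We regard $X\in\mathrm{Hom}_G(U,V\otimes U)$ as an endomorphism of $A\otimes U$ of degree $1$. The module $Q$ in the next proof is built by the kernel construction of Masuda and Petrie \cite{MP95}. The idea of detecting it by an endomorphism of a trivial complement is also theirs.

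\begin{lm}\label{lkernel}
Let $U,V$ be irreducible $G$-modules, let $X\in\mathrm{Hom}_G(U,V\otimes U)$, and let $W$ be a finite-dimensional $G$-submodule of $A\otimes U$. Assume that
\begin{itemize}
\item[(i)] $U$ does not occur in $W$, and $X^m(U)\subseteq AW$ for some $m\geq2$;
\item[(ii)] either $V\not\cong U$ and $X\neq0$, or $V=U$ and $\mu X:U\to S^2U$ is nonzero.
\end{itemize}
Then there are $Q$ and $\iota$ such that $Q\not\cong A\otimes W$ and the pair (\ref{fpair}) is exotic whenever $U$ does not occur in $Y$.
\end{lm}
\Proof Let $\beta:A\otimes W\to A\otimes U$ be the natural map. By (i) and Maschke's theorem, $X^m=\beta\alpha$ for an equivariant $A$-linear map $\alpha:A\otimes U\to A\otimes W$. By Schur's lemma, $\alpha$ and $\beta$ vanish modulo $VA$. The map
$$
(1-X,\ \beta):A\otimes(U\oplus W)\to A\otimes U
$$
has the right inverse $s=(1+X+\dots+X^{m-1},\ \alpha)$. Let $Q$ be its kernel and let $\iota$ be the projection to $A\otimes W$. Then
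$$
A\otimes(U\oplus W)=s(A\otimes U)\oplus Q,
$$
and modulo $VA$ this is the decomposition $U\oplus W$.

Suppose that $\theta:A\otimes W\to Q$ is an equivariant isomorphism. We may normalize it to be the identity modulo $VA$. Then $(s,\theta)$ is an automorphism of $A\otimes(U\oplus W)$ with constant term $1$, and $\Tr_U(s,\theta)=X\neq0$. This contradicts Lemma \ref{ltrace} with $F=V$. So $Q\not\cong A\otimes W$.

Now suppose that the pair (\ref{fpair}) is not exotic, and take $\theta,\phi$ from Lemma \ref{ltheta}. The endomorphism $\eta=(1\oplus\iota)\theta$ of $R\otimes F$ satisfies $\mu\eta(1\otimes x)=\phi(x)$. Hence $\eta_0=1$, and $\mu\eta_1:F\to S^2F$ is the quadratic part $\phi_2$ of $\phi$. Since
$$
R\otimes(U\oplus F)=s(R\otimes U)\oplus P,
$$
the map $(s,\theta)$ is an automorphism of $R\otimes(U\oplus F)$. Its constant term is $1$, and its diagonal blocks are $1+X+\dots+X^{m-1}$ and $\eta$. By Lemma \ref{ltrace},
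\begin{equation}\label{ftr}
\Tr_U\eta=-X.
\end{equation}
If $V\not\cong U$, then $U$ does not occur in $F$. So $X=0$, contrary to (ii).

Let $V=U$. Then $U$ occurs in $F$ exactly once. Let $\kappa:F\to U$ be the projection, and put $\psi=S^2(\kappa)\circ\phi_2|_U$. By (\ref{ftr}), $(1\otimes\kappa)\eta_1|_U=-X$, and so $\psi=-\mu X\neq0$. On the other hand, let $d:R\to R\otimes F$ be the usual differential. The Jacobian map $1\otimes x\mapsto d\phi(x)$ is an equivariant automorphism of $R\otimes F$ with constant term $1$. By Lemma \ref{ltrace}, $(1\otimes\kappa)\,d\phi_2|_U=0$. Applying $\kappa\otimes1$, we get $d\psi=0$. Hence $\psi=0$, a contradiction. $\Box$

\begin{co}\label{cranks}
The group $S_3$ acts non-linearizably on $M_n$ and on $MA_n$ for every $n\geq3$. For $n\leq2$ no finite group acts non-linearizably on either algebra.
\end{co}
\Proof By Lemma \ref{ltwo} and Theorem \ref{t1}, only the case $n\geq4$ remains. In the notation of Section 3, take $U=V=\C a\oplus\C b$ and
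$$
X(e_a)=be_b,\qquad X(e_b)=ae_a,\qquad W=\C\, be_a\oplus\C\, ae_b.
$$
Then $\sigma$ acts trivially on $W$, and $X^2$ is the multiplication by $ab$. So Lemma \ref{lkernel} applies, with $Y$ the trivial module of dimension $n-4$. $\Box$

\medskip

For $n=4$ this is the existence result of \cite{NU}.

\begin{lm}\label{lexist}
Data $U,V,X,W$ as in Lemma \ref{lkernel} exist in each of the following cases:

{\rm (a)} $G$ is a Frobenius group whose kernel $N$ is an elementary abelian $p$-group and whose complement $C$ is abelian;

{\rm (b)} $G$ is not solvable.
\end{lm}
\Proof (a) Write the character group $\widehat N$ additively. For every $1\neq c\in C$ the map $1-c$ is bijective on $N$, and hence on $\widehat N$. For $0\neq\lambda\in\widehat N$ let $U_\lambda$ be the module with basis $e_\nu$, $\nu\in C\lambda$, where $N$ acts on $e_\nu$ through $\nu$ and $ce_\nu=e_{c\nu}$ for $c\in C$. It is irreducible, and different orbits give non-isomorphic modules.

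Fix $\lambda\neq0$ and an element $c\in C$ of order $r>1$. Put $U=U_\lambda$ and $V=U_{(1-c)\lambda}$, and denote the basis vectors of $V$ by $v_\nu$. Define
$$
X(e_\nu)=v_{(1-c)\nu}\otimes e_{c\nu}.
$$
This map is equivariant because $C$ is abelian. Condition (ii) holds: if $V\cong U$, then $V=U$ and $\mu X(e_\nu)$ is a nonzero monomial.

Let $W$ be the space of $N$-invariant elements of $A\otimes U$ of degree at most $rp$. It is a $G$-module in which $U$ does not occur. For $\nu\in C\lambda$ put $\nu_i=(1-c)c^i\nu$. Then
$$
X^{rp}(e_\nu)=\prod_{i=0}^{r-1}v_{\nu_i}^{\,p}\otimes e_\nu .
$$
The map $1-c$ is injective, hence bijective, on the subgroup generated by the $c^i\nu$. So $-\nu=\sum n_i\nu_i$ with $0\leq n_i<p$. The element $\prod v_{\nu_i}^{n_i}\otimes e_\nu$ lies in $W$, and therefore $X^{rp}(e_\nu)\in AW$.

(b) T. Le, J. Moori, and H.P. Tong-Viet \cite{LMT} proved that a finite group is solvable if each of its nonlinear irreducible characters has a multiple induced from an irreducible character of a proper subgroup. So $G$ has an irreducible module $U$ of dimension $r>1$, no multiple of which is induced in this way. The trivial module occurs once in $U\otimes U^*$, and $r$ does not divide $r^2-1$. Hence $U\otimes U^*$ has a nontrivial irreducible constituent $V\not\cong U$. Take any nonzero $X\in\mathrm{Hom}_G(U,V\otimes U)$.

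Let $\mathcal N$ be the $A$-submodule of $A\otimes U$ generated by all irreducible $G$-submodules not isomorphic to $U$. Then $E=(A\otimes U)/\mathcal N$ is a finitely generated graded $A$-module, and as a $G$-module it is a sum of copies of $U$. Let $0\neq\xi\in V^*$, and let $\m_\xi$ be the corresponding maximal ideal of $A$. The stabilizer $H$ of $\xi$ is a proper subgroup. By the Chinese remainder theorem, $E$ maps onto
$$
\bigoplus_{\xi'\in G\xi}E/\m_{\xi'}E\cong\mathrm{Ind}_H^G(E/\m_\xi E).
$$
An irreducible $H$-submodule of $E/\m_\xi E$ would thus induce a multiple of $U$. So $E/\m_\xi E=0$. Hence $E$ is supported at the origin and is finite-dimensional. Consequently, $X^m(U)\subseteq\mathcal N$ for large $m$. Since $A$ is Noetherian, $\mathcal N=AW$ for a finite-dimensional $G$-module $W$ in which $U$ does not occur. $\Box$

\medskip

For the remaining groups we use a stably free right ideal of a quantum plane. Such ideals in noncommutative polynomial rings go back to M. Ojanguren and R. Sridharan \cite{OS} and to J.T. Stafford \cite{Staf}.

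\begin{lm}\label{lquantum}
Let $U$ be an irreducible $G$-module with $\dim U>1$. Let $H$ be the subgroup of all elements that act on $U$ as scalars, and let $\zeta$ be the resulting character of $H$. Assume that $G/H$ is abelian, and put $W=U$. Then there are $V,Q,\iota$ such that $Q\not\cong A\otimes W$ and the pair (\ref{fpair}) is exotic whenever $\zeta$ does not occur in $Y|_H$.
\end{lm}
\Proof Choose two noncommuting operators $g,h$ in the image of $G$ in $\mathrm{GL}(U)$. Commutators act as scalars, so $hg=q\,gh$ for a root of unity $q\neq1$. In particular, $\zeta\neq1$. For the same reason, $G$ acts by conjugation on the lines $\C g$ and $\C h$, through characters that are trivial on $H$. Let $V=\C a\oplus\C b$, where $G$ acts on $a$ and $b$ through the inverse characters.

The elements $X=a\otimes g$ and $Z=b\otimes h$ belong to the algebra $\Lambda=(A\otimes\mathrm{End}\,U)^G$ of equivariant endomorphisms of $A\otimes U$, and $ZX=qXZ$. If $a^ib^j\otimes\psi$ is invariant, then $\psi(g^ih^j)^{-1}$ is a scalar by Schur's lemma. So the monomials $X^iZ^j$ form a basis of $\Lambda$. In particular, the degrees in $X$ and in $Z$ are additive on products.

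The right ideal $(1-X)\Lambda+(1-Z)\Lambda$ contains $1-XZ$ and $1-ZX=1-qXZ$, so it equals $\Lambda$. Hence the map
$$
(1-X,\ 1-Z):(A\otimes U)^2\to A\otimes U
$$
is a split surjection. Let $Q$ be its kernel and let $\iota$ be the first projection. Then $\iota$ is bijective modulo $VA$.

Suppose that $Q\cong A\otimes U$. Then the equivariant maps $A\otimes U\to Q$ form a cyclic right $\Lambda$-module. These maps are the pairs $(\alpha,\beta)\in\Lambda^2$ with $(1-X)\alpha+(1-Z)\beta=0$. Therefore
$$
(1-X)\Lambda\cap(1-Z)\Lambda=\delta\Lambda
$$
for some $\delta$. If $q^m=1$ with $m\geq 1$, then $X^m$ and $Z^m$ are central. So $\delta$ is a left divisor of both $(1-X)(1-Z^m)$ and $(1-Z)(1-X^m)$. Thus $\delta$ is nonzero and has degree at most $1$ in each variable, whence
$$
\delta=(1-X)(c_0+c_1Z)=(1-Z)(d_0+d_1X),\qquad c_i,d_i\in\C.
$$
Comparing coefficients, we get $d_0=c_0$, $c_1=d_1=-c_0$, and $c_1=qd_1$. This forces $\delta=0$, a contradiction.

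Finally, suppose that the pair (\ref{fpair}) is not exotic. Reducing the isomorphism $\theta$ of Lemma \ref{ltheta} modulo $(Y\oplus W)R$, we get
$$
A\otimes(V\oplus Y\oplus U)\cong\big(A\otimes(V\oplus Y)\big)\oplus Q.
$$
The group $H$ acts trivially on $A$. The parts on which it acts through $\zeta$ are $A\otimes U$ and $Q$. We have just seen that they are not isomorphic. $\Box$

\begin{theor}\label{t3}
Every finite nonabelian group $G$ has faithful non-linearizable actions on $M_n$ and on $MA_n$ for all sufficiently large $n$. Consequently, a finite group acts non-linearizably on some $M_n$ if and only if it is nonabelian.
\end{theor}
\Proof Let $K$ be maximal among the normal subgroups for which $\overline G=G/K$ is nonabelian. All proper quotients of $\overline G$ are abelian, so its derived subgroup is its only minimal normal subgroup. By \cite[Lemma 12.3]{Isaacs}, a solvable group with this property is either a $p$-group that is abelian modulo its center, or a Frobenius group as in Lemma \ref{lexist}(a). In the first case $\overline G$ satisfies the hypothesis of Lemma \ref{lquantum}. In the second case, and also when $\overline G$ is not solvable, Lemma \ref{lexist} provides the data for Lemma \ref{lkernel}. In all cases we obtain $U,V,W,Q,\iota$ for $\overline G$, with $\dim U>1$. We regard them as data for $G$.

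Let $Y$ be the sum of all irreducible $G$-modules on which $K$ acts nontrivially, each taken once, and of any number of trivial modules. Then $G$ acts trivially on $Y^K$. So $U$ does not occur in $Y$. In the case of Lemma \ref{lquantum}, $\zeta$ does not occur in $Y|_H$, because $K\subseteq H$, $\zeta|_K=1$, and $\zeta\neq1$. Thus the pair (\ref{fpair}) is exotic, and all large ranks are obtained.

The algebra $L(P)$ contains the algebra constructed with $Y=0$ as an invariant subalgebra. The action of $\overline G$ on this subalgebra is not linearizable. By Theorem \ref{t2} its image is nonabelian, so it is faithful. Hence an element of $G$ that acts trivially on $L(P)$ lies in $K$. It also acts trivially on $Y$, hence on all irreducible $G$-modules, and so it equals $1$. The proof of Lemma \ref{ltheta} shows that $M_n$ embeds in $MA_n$, so the action on $MA_n$ is faithful as well.

The last assertion follows from Theorem \ref{t2}. $\Box$

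\begin{co}\label{cserre}
A finite group $G$ is abelian if and only if all algebraic $G$-vector bundles over complex representations of $G$ are trivial.
\end{co}
\Proof One implication is (A1). If $G$ is nonabelian, the module $Q$ in the preceding proof defines a bundle over $V^*$. It is nontrivial, since $Q/VQ\cong W$ and $Q\not\cong A\otimes W$. $\Box$

\end{document}
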